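\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.75,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\om}{\omega_d}
\newcommand{\lam}{\lambda_B}\newcommand{\A}{\mathcal A_2}
\newcommand{\HKS}{\mathcal D_p}\newcommand{\sym}{\mathbin\triangle}
\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\,dx}
\newcommand{\one}{\mathbf 1}\newcommand{\me}{\mathsf e}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\title{\bfseries The optimal asymptotic constant in the stability of the Hong--Krahn--Szeg\H{o} inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
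\begin{document}
\maketitle
\begin{abstract}\small
We find the exact leading term of the smallest Hong--Krahn--Szeg\H{o} deficit of the $p$-Laplacian among open sets in $\R^d$ with Fraenkel $2$-asymmetry at least $a$, for all $d\ge2$ and $1<p<\infty$. As $a\to0$, it is $\kappa_{d,p}a^{(d+2)/2}$ for $d\ge3$ and $\kappa_{2,p}a^2/\log(e/a)$ for $d=2$, with explicit constants that come from the Hertz contact problem. For $p=2$, this identifies the best asymptotic constant in the stability theorem of Zhou and Zou~\cite{ZZ}. For $p\ne2$, the sharp modulus is new as well. We also show that, for $p=2$, the deficit controls every Dirichlet eigenvalue with the sharp exponent $1/2$, which was left open by de Villeroch\'e~\cite{dV}.
\end{abstract}

\section{Introduction}
Fix $d\ge2$ and $1<p<\infty$. Let $B$ be the unit ball of $\R^d$ and $\om$ its volume. For an open set $\Omega$ of positive finite measure, put $M_\Omega=\{u\in W^{1,p}_0(\Omega):\|u\|_p=1\}$. The first two Dirichlet eigenvalues of the $p$-Laplacian are
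\[
 \lambda_1(\Omega)=\min_{u\in M_\Omega}\int|\nabla u|^p\dd,\qquad
 \lambda_2(\Omega)=\inf_f\max_{u\in f(\mathbb S^1)}\int|\nabla u|^p\dd,
\]
where $f$ ranges over the odd continuous maps $\mathbb S^1\to M_\Omega$. When $p=2$, these are the usual eigenvalues counted with multiplicity. With $\lam=\lambda_1(B)$, the Faber--Krahn inequality reads $|\Omega|^{p/d}\lambda_1(\Omega)\ge\om^{p/d}\lam$. The Hong--Krahn--Szeg\H{o} (HKS) inequality, proved for general $p$ in~\cite{BF}, reads
\[
 \HKS(\Omega):=|\Omega|^{p/d}\lambda_2(\Omega)-(2\om)^{p/d}\lam\ge0 .
\]
Two disjoint equal balls give equality. The distance from these configurations is measured by the Fraenkel $2$-asymmetry
\[
 \A(\Omega)=\inf\left\{\frac{|\Omega\sym(D\cup D')|}{|\Omega|}:D,D'\text{ disjoint open balls},\ |D|=|D'|=\frac{|\Omega|}2\right\}.
\]

This paper asks how small $\HKS$ can be when $\A$ is prescribed. We recall only the closest results and refer to the survey~\cite{BDP} for the wider subject.

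The Faber--Krahn deficit controls the square of the Fraenkel asymmetry. This is due to Brasco, De Philippis and Velichkov~\cite{BDPV} for $p=2$, and to Fusco and Zhang~\cite{FZ} for all $p$. Quantitative HKS inequalities were first proved by Brasco and Pratelli~\cite{BP} for $p=2$, and by Brasco and Franzina~\cite{BF} for all $p$. Combined with quadratic Faber--Krahn stability, their method gives $\HKS\ge c\,\A^{d+1}$. For $p\ne2$ we know of no better estimate. Put $\Phi_d(0)=0$ and, for $0<a\le2$,
\[
 \Phi_2(a)=\frac{a^2}{\log(e/a)},\qquad \Phi_d(a)=a^{(d+2)/2}\quad(d\ge3).
\]
Zhou and Zou~\cite[Theorems 1.1 and 1.2]{ZZ} recently proved that
\begin{equation}\label{eq:ZZ}
 \mathcal D_2(\Omega)\ge c_d\,\Phi_d(\A(\Omega))
\end{equation}
with an unspecified $c_d>0$, and that the modulus $\Phi_d$ is optimal. Their proof uses a resolvent estimate for the Laplacian from~\cite{AKN}.

We extend \eqref{eq:ZZ} to every $p$ and compute its best asymptotic constant. Define
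\begin{equation}\label{eq:kappa}
 \kappa_{d,p}=(2\om)^{p/d}\lam\,\frac{p^2}{\sqrt{p-1}}\cdot
 \begin{cases}
 \dfrac{\pi^2}{32},&d=2,\\[2mm]
 \dfrac1{2\pi(d+2)}\Big(\dfrac{d-2}{d-1}\Big)^{d/2}\Big(\dfrac{\om}{\omega_{d-1}}\Big)^{(d+4)/2},&d\ge3 .
 \end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $1<p<\infty$. For each $\eps>0$ there is $a_0>0$ such that
\begin{equation}\label{eq:main}
 \HKS(\Omega)\ge(1-\eps)\,\kappa_{d,p}\,\Phi_d(\A(\Omega))
\end{equation}
whenever $\Omega\subset\R^d$ is open, $0<|\Omega|<\infty$ and $\A(\Omega)\le a_0$. Without the restriction on $\A(\Omega)$, one has $\HKS(\Omega)\ge c_{d,p}\Phi_d(\A(\Omega))$ for some $c_{d,p}>0$.
\end{theorem}

Neither the modulus nor the constant can be improved.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$ and $1<p<\infty$. For small $a>0$ there are smooth bounded open sets $\Omega_a$, with two congruent components, such that $\A(\Omega_a)/a\to1$ and $\HKS(\Omega_a)/\Phi_d(a)\to\kappa_{d,p}$ as $a\to0$. Hence
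\[
 \inf\{\HKS(\Omega):\A(\Omega)\ge a\}=(\kappa_{d,p}+o(1))\,\Phi_d(a).
\]
\end{theorem}

Some restriction on $\A$ is needed in \eqref{eq:main}. For $d=p=2$ we have $\kappa_{2,2}=\pi^3\lam/4$, whereas four distant equal discs have $\A=1$ and $\mathcal D_2=2\pi\lam<\kappa_{2,2}\Phi_2(1)$. We do not determine the best global constant $c_{d,p}$, and our $a_0$ is not explicit.

The deficit also controls the higher eigenvalues. For $p=2$, Bucur, Lamboley, Nahon and Prunier~\cite{BLNP} proved that each eigenvalue is stable near the ball, with exponent $1/2$. Near two balls, de Villeroch\'e~\cite{dV} bounded $\lambda_k$ from above with the same exponent and showed that it is sharp. His two-sided bound has an exponent below $(d+1)^{-2}$, and the exponent $1/2$ is left open in~\cite[Remark 5.2]{dV}. We prove it.

\begin{theorem}\label{thm:spectrum}
Let $p=2$ and $d\ge2$. Let $\Omega$ be open with $0<|\Omega|<\infty$, and let $\Theta$ be a union of two disjoint balls of volume $|\Omega|/2$. Then, for all $k\ge1$,
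\[
 |\lambda_k(\Omega)-\lambda_k(\Theta)|\le C_d\,k^{2+4/d}\,\lambda_2(\Omega)^{1/2}\big(\lambda_2(\Omega)-\lambda_2(\Theta)\big)^{1/2}.
\]
\end{theorem}

We now describe the proofs.

As in \cite{BP,BF,ZZ}, we split $\Omega$ into two disjoint pieces that are close to balls, and the task is to bound the depth $\tau$ by which these balls overlap. Proposition~\ref{prop:levels} bounds an energy in a boundary layer of each piece by its Faber--Krahn deficit, with asymptotically exact constant. Its proof combines Talenti's level-set computation~\cite{Ta}, the inequality of Fusco and Julin~\cite{FJ}, and a Gronwall argument. Transporting asymmetry across level sets by means of~\cite{FJ} was first done by Guerra, Machado and Ramos~\cite{GMR}, for the torsion function and with moving centers. We keep the center fixed and use a weighted asymmetry modeled on that of~\cite{BDPV}. In Proposition~\ref{prop:contact} we then bound the layer energies from below by convex duality. The dual field is built from Hertz's pressure distribution for two elastic bodies in contact~\cite{He}.

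For Theorem~\ref{thm:sharp}, we push two slightly overlapping balls apart by the corresponding Hertz displacement. In the plane we use a logarithmic displacement, as in~\cite{ZZ}. For Theorem~\ref{thm:spectrum}, the new ingredient is the trace inequality of Lemma~\ref{lem:trace}, which limits the size of a neck joining the two pieces.

Section~\ref{sec:prelim} contains these estimates, and Section~\ref{sec:proofs} derives the three theorems from them.

\section{Preliminary results}\label{sec:prelim}
The letter $C$ denotes constants depending only on $d$ and $p$. Sobolev functions are extended by zero, $P$ is the perimeter, and $S(r)=d\om r^{d-1}$. We write $x=(z,y)\in\R\times\R^{d-1}$ and $B_r=B_r(0)$.

On a bounded domain, the first eigenvalue is simple and its eigenfunction is bounded, continuous and positive~\cite{Li}. Its critical set has measure zero, because the right-hand side of $-\Delta_pu=f\in L^\infty$ vanishes almost everywhere on $\{\nabla u=0\}$; see~\cite{Lou}. In particular, its positive level sets are null. Let $U(|x|)$ be the positive first eigenfunction of $B$ with unit $L^p$ norm, and put
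\[
 \gamma=|U'(1)|,\qquad m=\sqrt{p-1}.
\]
The radial equation is $S(r)|U'(r)|^{p-1}=\lam\int_{B_r}U^{p-1}\dd$. Integrating the derivative of $r^d((p-1)|U'|^p+\lam U^p)$ over $(0,1)$ gives Pohozaev's identity
\begin{equation}\label{eq:poh}
 (p-1)\,d\om\gamma^p=p\lam .
\end{equation}

We use the theorem of Fusco and Julin~\cite[Theorem 1.1]{FJ} in the following form.

\begin{lemma}\label{lem:FJ}
If $F$ has finite perimeter and $|F|=\om r^d>0$, then there is $c\in\R^d$ such that
\[
 \int_{F\sym B_r(c)}\Big|\frac1{|x-c|}-\frac1r\Big|\dd\le C\,(P(F)-S(r)).
\]
\end{lemma}

Indeed, their theorem bounds $P(F)-\int_F\frac{d-1}{|x-c|}\dd$ by $C(P(F)-S(r))$. Replacing $P(F)$ by the smaller number $S(r)$ in the first expression gives $d-1$ times the integral in the lemma.

The next lemma is needed only for Theorem~\ref{thm:spectrum}. Here $w_F\in H^1_0(F)$ solves $-\Delta w_F=1$, and $T(F)=\int w_F\dd$. The four inequalities are due, respectively, to Kohler-Jobin, to Cheng and Yang, to Bucur, and to the authors of~\cite{BLNP}. All are stated in~\cite[Sections 1.2 and 2]{BLNP}.

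\begin{lemma}\label{lem:known}
Let $p=2$, let $F\subset F'$ be open sets of positive finite measure, and let $k\ge1$. Then $0\le w_F\le C|F|^{2/d}$, and
\begin{align}
 \lambda_1(F)^{(d+2)/2}T(F)&\ge\lam^{(d+2)/2}T(B),\label{eq:KJ}\\
 \lambda_k(F)&\le Ck^{2/d}\lambda_1(F),\label{eq:CY}\\
 0\le\lambda_k(F')^{-1}-\lambda_k(F)^{-1}&\le Ck\,\lambda_k(F')^{d/2}\,(T(F')-T(F)),\label{eq:Bucur}\\
 |\lambda_k(F)-\lambda_k(B)|&\le Ck^{2+4/d}\lambda_1(F)^{1/2}(\lambda_1(F)-\lam)^{1/2}\quad\text{if }|F|=\om.\label{eq:BLNP}
\end{align}
\end{lemma}

For $\xi,\nu\in\R^d$ with $|\nu|\le1$, set
\[
 W(\xi,\nu)=|\xi|^p+p-1+p\,\xi\cdot\nu .
\]
With $w=1+\xi\cdot\nu$ we have $W\ge|1-w|^p-1+pw\ge0$, and therefore
\begin{equation}\label{eq:W}
 \min\{w^2,|w|\}\le C\,W(\xi,\nu).
\end{equation}
If $p=2$ and $|\nu|=1$, then $W=|\xi+\nu|^2$.

The following proposition is a strong form of Faber--Krahn stability. The function $v$ in it is a reparametrized eigenfunction, which behaves like $1-|x-c|$ near the boundary.

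\begin{proposition}\label{prop:levels}
For each $\eps\in(0,1)$ there are $\eta\in(0,\eps/8]$ and $\delta_0>0$ with the following property. Let $E$ be a bounded domain with $|E|=\om$ and $\lambda_1(E)\le\lam+\delta$, where $0<\delta\le\delta_0$. Then there are $c\in\R^d$ and $v\in W^{1,p}_0(E)$, positive in $E$, such that
\begin{align}
 \int_{\{v>t\}\sym B_{1-t}(c)}\min\big\{\big||x-c|-1+t\big|,\tfrac14\big\}\dd&\le C\delta\qquad(0\le t\le\tfrac14),\label{eq:levelshape}\\
 \int_{\{0<v<2\eta\}}W(\nabla v,\nu)\dd&\le(1+\eps)\gamma^{-p}\delta,\label{eq:levelenergy}
\end{align}
where $\nu(x)=(x-c)/\max\{|x-c|,\frac12\}$.
\end{proposition}
\begin{proof}
Let $\mu=\lambda_1(E)$. Let $u>0$ be the eigenfunction with $\|u\|_p=1$, and let $u^*$ be its symmetric decreasing rearrangement. Define $r(\theta)$, $h(r)$ and $h_\theta$ by
\[
 |\{u>\theta\}|=\om r(\theta)^d,\qquad S(r)h(r)^{p-1}=\mu\int_{B_r}(u^*)^{p-1}\dd,\qquad h_\theta=h(r(\theta)).
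\]
The function $r(\theta)$ is continuous and strictly decreasing on $[0,\sup u]$, and $r(u)$ has the same distribution on $E$ as $|x|$ on $B$. By the P\'olya--Szeg\H{o} inequality, compactness and simplicity, $u^*\to U$ in $L^p(B)$ as $\delta\to0$, uniformly in $E$. Hence
\begin{equation}\label{eq:h}
 h\to|U'|>0\quad\text{uniformly on }[\tfrac12,1]\text{ as }\delta\to0 .
\end{equation}

We first distribute the deficit among the levels. Testing the equation with truncations of $u$ gives, for Borel sets $I\subset(0,\sup u)$,
\begin{equation}\label{eq:flux}
 \int_{\{u\in I\}}|\nabla u|^p\dd=\int_Ih_\theta^{p-1}S(r(\theta))\,d\theta .
\end{equation}
Define the measure $\me(I)=(p-1)\int_{\{u\in I\}}(h_u^p-|\nabla u|^p)\dd$. By \eqref{eq:flux},
\begin{equation}\label{eq:e}
 \int_{\{u\in I\}}\big(|\nabla u|^p+(p-1)h_u^p\big)\dd=\me(I)+p\int_Ih_\theta^{p-1}S(r(\theta))\,d\theta .
\end{equation}
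Young's inequality and the coarea formula bound the left side from below by $p\int_Ih_\theta^{p-1}P(\{u>\theta\})\,d\theta$. So $\me\ge0$ by the isoperimetric inequality. To bound its mass, regard $h$ as a radial function on $B$ and let $\phi(x)=\int_{|x|}^1h(r)\,dr$. Then
\[
 \|h\|_p^p=\mu\int_B(u^*)^{p-1}\phi\dd\le\mu\|\phi\|_p\le\mu\lam^{-1/p}\|h\|_p .
\]
Consequently,
\begin{equation}\label{eq:mass}
 \me((0,\sup u))=(p-1)(\|h\|_p^p-\mu)\le(p-1)\mu\big((\mu/\lam)^{1/(p-1)}-1\big)\le\delta+C\delta^2 .
\end{equation}

Let $r(\theta_*)=1/2$, $\Gamma(\theta)=\int_0^{\min\{\theta,\theta_*\}}h_{\theta'}^{-1}\,d\theta'$ and $v=\Gamma(u)$. For $\theta\le\theta_*$, formula \eqref{eq:flux} yields
\[
 \int_0^\theta\frac{d\me(\theta')}{(p-1)h_{\theta'}^pS(r(\theta'))}
 =\int_{\{0<u<\theta\}}\frac{dx}{S(r(u))}-\Gamma(\theta)=1-r(\theta)-\Gamma(\theta).
\]
The left side lies in $[0,C\delta]$, so $\Gamma(\theta_*)>1/4$. For $0\le t\le1/4$, the sets $E_t=\{v>t\}$ therefore satisfy
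\begin{equation}\label{eq:radius}
 |E_t|=\om r_t^d,\qquad0\le1-t-r_t\le C\delta .
\end{equation}
Let $\tilde\me$ be the image under $\Gamma$ of the measure $h_\theta^{-p}\me$ on $(0,\theta_*)$. Multiplying the identity of measures \eqref{eq:e} by $h_\theta^{-p}$ gives, for intervals $J\subset(0,1/4)$,
\begin{equation}\label{eq:etilde}
 \int_{\{v\in J\}}(|\nabla v|^p+p-1)\dd=\tilde\me(J)+p\int_JS(r_t)\,dt .
\end{equation}
By \eqref{eq:h}, \eqref{eq:mass} and \eqref{eq:radius}, for small $\eta$ and $\delta_0$ we have
\begin{equation}\label{eq:etildemass}
 \tilde\me((0,\tfrac14))\le C\delta,\qquad\tilde\me((0,2\eta))\le(1+\eps/2)\gamma^{-p}\delta .
\end{equation}

We now choose the center. Since $|\nabla v|^p+p-1\ge p|\nabla v|$, \eqref{eq:etilde} gives a level $t_0\in(0,1/4)$ with $P(E_{t_0})-S(r_{t_0})\le C\delta$. Take $c$ from Lemma~\ref{lem:FJ} for $E_{t_0}$, and translate so that $c=0$. Put
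\[
 g_t(x)=\max\big\{-\tfrac14,\min\{|x|+t-1,\tfrac14\}\big\},\qquad j_t=\one_{E_t}-\one_{B_{1-t}},\qquad\beta(t)=\int j_tg_t\dd .
\]
As $j_tg_t\ge0$, $\beta(t)$ is the left side of \eqref{eq:levelshape}. Lemma~\ref{lem:FJ} and \eqref{eq:radius} give $\beta(t_0)\le C\delta$.

Suppose that $|\phi|\le C$, and that $\phi$ is a $C$-Lipschitz function of $|x|$ on the annulus $\{|g_t|<1/4\}\subset\{|x|>1/2\}$. Then $\phi$ differs from a bounded constant by at most $C|g_t|$ on $\R^d$. Since $|\int j_t\dd|\le C\delta$, it follows that
\begin{equation}\label{eq:star}
 \Big|\int j_t\phi\dd\Big|\le C(\delta+\beta(t)).
\end{equation}

Fix $J=(t_1,t_2)\subset(0,1/4)$. Put $L=\delta+\int_J\beta\,dt$ and $G(x)=g_{v(x)}(x)$. For $n=0,1,2$, the coarea formula and the divergence theorem give
\[
 -\int_{\{v\in J\}}G^n\,\nu\cdot\nabla v\dd=\int_J\int_{E_t}\dv(g_t^n\nu)\dd\,dt .
\]
The function $\dv(g_t^n\nu)$ is admissible in \eqref{eq:star}. Its integral over $B_{1-t}$ is $S(1-t)$ for $n=0$, and zero for $n=1,2$. Using also \eqref{eq:radius} and \eqref{eq:etilde}, we obtain
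\begin{gather}
 \int_{\{v\in J\}}W(\nabla v,\nu)\dd\le\tilde\me(J)+C\int_J(\delta+\beta)\,dt\le CL,\label{eq:WJ}\\
 \Big|\int_{\{v\in J\}}G^n\,\nu\cdot\nabla v\dd\Big|\le CL\qquad(n=1,2).\notag
\end{gather}
Let $w=1+\nu\cdot\nabla v$. Since $|G|\le1/4$, \eqref{eq:W} implies $|Gw|\le G^2+CW(\nabla v,\nu)$. With all integrals taken over $\{v\in J\}$,
\[
 \int G^2\le\int G^2|w|+CL\le\frac14\int G^2+CL,\qquad
 \Big|\int G\Big|\le\int|Gw|+CL\le\int G^2+CL .
\]
Thus $|\int_{\{v\in J\}}G\dd|\le CL$. On the other hand, the fundamental theorem of calculus in $t$, applied for each fixed $x$, gives
\[
 \beta(t_1)-\beta(t_2)=\int_{\{v\in J\}}G\dd-\int_J\int j_t\,\partial_tg_t\dd\,dt .
\]
The balls $B_{1-t}$ contribute no term like the first one, because $g_t=0$ on $\partial B_{1-t}$. The function $\partial_tg_t=\one_{\{|g_t|<1/4\}}$ is admissible in \eqref{eq:star}. Hence
\[
 |\beta(t_1)-\beta(t_2)|\le C\delta+C\int_{t_1}^{t_2}\beta\,dt\qquad(0\le t_1<t_2\le\tfrac14).
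\]
Gronwall's lemma, applied on both sides of $t_0$, proves \eqref{eq:levelshape}. Finally, \eqref{eq:WJ} and \eqref{eq:etildemass} bound the left side of \eqref{eq:levelenergy} by $(1+\eps/2)\gamma^{-p}\delta+C\eta\delta$. It remains to take $\eta$ small.
\end{proof}

We apply this to the two pieces of a set with small HKS deficit. The splitting itself is a variant of those in~\cite{BP,BF}.

\begin{lemma}\label{lem:split}
Let $\eps$ and $\eta$ be as in Proposition~\ref{prop:levels}. There is $s_0>0$ such that the following holds if $|\Omega|=2\om$ and $\lambda_2(\Omega)<\lam+s$ with $0<s\le s_0$. There are disjoint bounded domains $E_1,E_2\subset\Omega$ with $\lambda_1(E_i)<\lam+s$, unit balls $D_i=B_1(c_i)$, functions $v_i\in W^{1,p}_0(E_i)$, and sets $Z_i\subset E_i$ on which $\nabla v_i=0$ almost everywhere, such that
\begin{gather}
 \big||E_i|-\om\big|+|\Omega\setminus(E_1\cup E_2)|+\eta|Z_i|\le Cs,\qquad|E_i\sym D_i|\le C\sqrt s,\label{eq:vol}\\
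 |(E_i\sym D_i)\cap B_\rho(x_0)|\le C\big(\sqrt{s\rho^{d-1}}+s\big)\qquad(x_0\in\R^d,\ 0<\rho\le1),\label{eq:localvol}\\
 \int_{\R^d\setminus B_{1-\eta}(c_i)}|v_i-b_i|\dd\le C\sqrt s,\label{eq:L1}\\
 \sum_{i=1}^2\int_{E_i\setminus(Z_i\cup B_{1-\eta}(c_i))}W(\nabla v_i,\nu_i)\dd\le2(1+2\eps)\gamma^{-p}s.\label{eq:energy}
\end{gather}
Here $b_i=(1-|x-c_i|)_+$ and $\nu_i=(x-c_i)/|x-c_i|$.
\end{lemma}
\begin{proof}
Put $J(u)=\int|\nabla u_+|^p\dd-(\lam+s)\int u_+^p\dd$. There is an odd loop in $M_\Omega$ on which $J(u)+J(-u)<0$. By the intermediate value theorem, it contains a point with $J(u)=J(-u)<0$. By density, some $u\in C_c^\infty(\Omega)$ has $J(\pm u)<0$. So a component $E_1$ of $\{u>0\}$ and a component $E_2$ of $\{u<0\}$ satisfy $\lambda_1(E_i)<\lam+s$.

Write $|E_i|=\om R_i^d$ and $\delta_i=R_i^p(\lam+s)-\lam$. The Faber--Krahn inequality gives $\delta_i>0$, and $R_1^d+R_2^d\le2$ gives $\sum_i(\lam+\delta_i)^{d/p}\le2(\lam+s)^{d/p}$. Hence
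\[
 \delta_1+\delta_2\le2s+Cs^2,\qquad R_i=1+O(s).
\]
Proposition~\ref{prop:levels}, applied to $R_i^{-1}E_i$ and $\delta_i$, provides a center $c_i/R_i$ and a function $\tilde v_i$. Set
\[
 v_i(x)=R_i\min\{\tilde v_i(x/R_i),2\eta\},\qquad Z_i=\{v_i=2\eta R_i\}\setminus B_{1-\eta}(c_i).
\]
Then \eqref{eq:energy} follows from \eqref{eq:levelenergy}, and the bound on $|Z_i|$ follows from \eqref{eq:levelshape} with $t=3\eta/2$.

With $t=0$, \eqref{eq:levelshape} gives $\int_{E_i\sym D_i}\min\{\dist(x,\partial D_i),1/4\}\dd\le Cs$. For $0<\alpha\le1/4$, the left side of \eqref{eq:localvol} is thus at most $C\alpha\rho^{d-1}+Cs/\alpha$. Optimizing in $\alpha$ proves \eqref{eq:localvol}. The same argument gives $|E_i\sym D_i|\le C\sqrt s$, as well as $|\{\tilde v_i>t\}\sym B_{1-t}(c_i/R_i)|\le C\sqrt s$ for all $t\le1/4$. Integrating the last bound in $t$ proves \eqref{eq:L1}.
\end{proof}

In this setting we write $\tau=(2-|c_1-c_2|)_+$. Since $|D_1\cap D_2|\le C\sqrt s$, we have $\tau\to0$ as $s\to0$, uniformly in $\Omega$.

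The constant in Theorem~\ref{thm:main} is the energy of a contact problem in a half-space. Put
\begin{equation}\label{eq:H}
 H_2=2\pi,\qquad H_d=\frac{4d\om^2}{\pi(d+2)\omega_{d-1}}\Big(\frac{d-2}{d-1}\Big)^{d/2}\quad(d\ge3),\qquad K=\frac{pm\gamma^pH_d}8 .
\end{equation}
By \eqref{eq:kappa} and \eqref{eq:poh},
\begin{equation}\label{eq:kappaK}
 \kappa_{d,p}=(2\om)^{p/d}\,K\,(\om/\omega_{d-1})^{(d+2)/2}.
\end{equation}
For $d\ge3$ and $q\in C_c(\R^{d-1})$, let
\[
 \Psi_q(z,y)=\frac2{d(d-2)\om}\int\frac{q(y')\,dy'}{(z^2+|y-y'|^2)^{(d-2)/2}},\qquad
 I(q)=\int q\,\Psi_q(0,\cdot)\,dy=\int_{\{z>0\}}|\nabla\Psi_q|^2\dd .
\]
The next lemma is Hertz's solution~\cite{He}, written in dimension $d$.

\begin{lemma}\label{lem:hertz}
Let $d\ge3$, $a_d^2=\frac{d-2}{d-1}$ and $q_*(y)=\frac{2d\om}{\pi\omega_{d-1}}(a_d^2-|y|^2)_+^{1/2}$. Then $\Psi_{q_*}(0,y)\ge1-|y|^2$ for all $y$, and
\[
 I(q_*)=\int q_*(y)(1-|y|^2)\,dy=H_d .
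\]
\end{lemma}
\begin{proof}
Integrating along the lines through $y$, we find
\[
 \int\frac{(a_d^2-|y'|^2)_+^{1/2}}{|y-y'|^{d-2}}\,dy'=\frac\pi4\int_{\mathbb S^{d-2}}\big(a_d^2-|y|^2+(y\cdot\theta)^2\big)_+\,d\theta\ge\frac\pi4(d-2)\omega_{d-1}(1-|y|^2),
\]
with equality if $|y|\le a_d$. This proves the inequality and the first equality of the lemma. The second follows from
\[
 \int(a_d^2-|y|^2)_+^{1/2}(1-|y|^2)\,dy=\frac12\int_{B_{a_d}}(1-|y|^2)\dd=\frac{2\om a_d^d}{d+2}.\qedhere
\]
\end{proof}

We can now bound the overlap with the exact constant. For $p=2$, the bound with an unspecified constant is the contact estimate of~\cite{ZZ}.

\begin{proposition}\label{prop:contact}
Let $\eps$ be small. After $s_0$ is decreased, the balls of Lemma~\ref{lem:split} satisfy $K\Phi_d(\tau)\le(1+C\eps)s$.
\end{proposition}
\begin{proof}
Assume $\tau>0$ and put $\ell=\sqrt\tau$. Choose coordinates with $c_1=-(1-\tau/2)e_1=-c_2$. Below, $o(\cdot)$ refers to $s\to0$ with $\eps$ fixed, and $C_\eps$ may also depend on $\eps$.

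We choose a pressure $0\le q\in C_c^\infty(\R^{d-1})$, depending only on $d$ and $\eps$, and an amplitude $A$. If $d\ge3$, let $A=\ell/2$, and let $q$ approximate $q_*$ so well that $I(q)$ and $\int q(1-|y|^2)\,dy$ are within $\eps$ of $H_d$. If $d=2$, let $A=\pi\ell/(2\log(1/\ell))$, and require $\int q\,dy=1$ and $\int qy^2\,dy\le\eps$. Define
\[
 Y(z,y)=(Y_z,Y_y)=\frac2{d\om}\int\frac{\big(|z|,\ \sgn(z)(y-y')\big)}{(z^2+|y-y'|^2)^{d/2}}\,q(y')\,dy' .
\]
On each side of $\{z=0\}$, $Y$ is the gradient of a harmonic function, and its normal component $Y_z\ge0$ is the Poisson integral of $q$. Hence $\dv Y=0$ in $\R^d$ in the sense of distributions, and
\begin{equation}\label{eq:Y}
 |Y(x)|\le C_\eps(1+|x|)^{1-d},\qquad|Y_z(z,y)-q(y)|\le C_\eps|z|(1+|y|)^{-d}.
\end{equation}
If $d\ge3$, then $|Y|=|\nabla\Psi_q|$, so $\int|Y|^2\dd=2I(q)$. If $d=2$, then $|Y|=(\pi|x|)^{-1}+O(|x|^{-2})$ at infinity. Consider the two numbers
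\[
 \mathcal L=A\ell^{d+1}\int q(y)(1-|y|^2)\,dy,\qquad\mathcal Q=\frac{A^2\ell^d}2\int_{B_{(1+1/m)/\ell}}|Y|^2\dd .
\]
In both cases, our choices give
\begin{equation}\label{eq:LQ}
 \mathcal L=\big(\tfrac12+O(\eps)+o(1)\big)H_d\Phi_d(\tau),\qquad
 \mathcal Q=\big(\tfrac14+O(\eps)+o(1)\big)H_d\Phi_d(\tau).
\end{equation}
Moreover, $A=o(1)$, and $N:=A\ell^{d-1}$ satisfies $N^2=o(\Phi_d(\tau))$.

Take $\chi\in C_c^\infty(B_{\eta/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{\eta/4}$. Set
\[
 \sigma(x)=(\sigma_z,\sigma_y)=A\chi(x)\,(mY_z,Y_y)\Big(\frac z{m\ell},\frac y\ell\Big),\qquad\sigma_1=\sigma,\quad\sigma_2=-\sigma .
\]
The rescaled field is still divergence free, so \eqref{eq:Y} yields
\begin{equation}\label{eq:sigma}
 |\sigma|\le C_\eps N(\ell+|x|)^{1-d}\le C_\eps A,\qquad|\dv\sigma|\le C_\eps N .
\end{equation}
For small $s$, the ball $B_{\eta/2}$ is disjoint from both balls $B_{1-\eta}(c_i)$. On it, $|\nu_1-e_1|+|\nu_2+e_1|\le C|y|\le C\eps$.

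Let $p'=p/(p-1)$. Young's inequality $|\xi|^p+(p-1)|\nu_i+\sigma_i|^{p'}\ge-p(\nu_i+\sigma_i)\cdot\xi$ and Taylor's formula give
\begin{align*}
 W(\xi,\nu_i)&\ge-p\,\sigma_i\cdot(\xi+\nu_i)-(p-1)\big(|\nu_i+\sigma_i|^{p'}-1-p'\nu_i\cdot\sigma_i\big)\\
 &\ge-p\,\sigma_i\cdot(\xi+\nu_i)-(1+C\eps)\frac p2\Big(|\sigma_y|^2+\frac{\sigma_z^2}{m^2}\Big).
\end{align*}
Insert this in \eqref{eq:energy}. Because $E_1$ and $E_2$ are disjoint, the quadratic terms sum to at most $(1+C\eps)pm\mathcal Q$. Adding $Z_i$ to the domain of the linear term costs at most $\|\sigma\|_\infty|Z_i|=o(s)$. Since $\nabla b_i=-\one_{D_i}\nu_i$, an integration by parts gives
\[
 -\int_{E_i}\sigma_i\cdot(\nabla v_i+\nu_i)\dd=\int(\one_{D_i}-\one_{E_i})\,\sigma_i\cdot\nu_i\dd+\int(v_i-b_i)\dv\sigma_i\dd .
\]
By \eqref{eq:L1} and \eqref{eq:sigma}, the last integral is at most $C_\eps N\sqrt s=o(s+\Phi_d(\tau))$ in absolute value. Therefore
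\begin{equation}\label{eq:dual}
 2(1+2\eps)\gamma^{-p}s\ge p\sum_i\int(\one_{D_i}-\one_{E_i})\,\sigma_i\cdot\nu_i\dd-(1+C\eps)pm\mathcal Q-o(s+\Phi_d(\tau)).
\end{equation}

We replace both functions $\sigma_i\cdot\nu_i$ by a single nonnegative function $f$. Let $f=\sigma_z$ on $D_1\sym D_2$, and $f=Am\chi(x)q(y/\ell)$ elsewhere. On $B_{\eta/2}\setminus(D_1\sym D_2)$ we have $|z|\le C(\ell^2+|y|^2)$. Hence \eqref{eq:Y} and \eqref{eq:sigma} imply
\[
 |\sigma_i\cdot\nu_i-f|\le C_\eps N(\ell+|x|)^{2-d}\,\one_{B_{\eta/2}} .
\]
If $d=2$, the integral of the right side over $E_i\sym D_i$ is at most $C_\eps N\sqrt s$. If $d\ge3$, then $N=\ell^d/2$, and \eqref{eq:localvol} bounds this integral by
\[
 C_\eps\ell^d\sum_{\rho=2^j\ell\le1,\ j\ge0}\rho^{2-d}\big(\sqrt{s\rho^{d-1}}+s\big)\le C_\eps\big(\sqrt s\,\ell^{(d+3)/2}\log(1/\ell)+s\ell^2\big).
\]
In both cases the error is $o(s+\Phi_d(\tau))$. Finally, $f\ge0$ and $\one_{E_1}+\one_{E_2}\le1$, so
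\begin{align*}
 \sum_i\int(\one_{D_i}-\one_{E_i})f\dd&\ge\int(\one_{D_1}+\one_{D_2}-1)f\dd\\
 &=Am\int q(y/\ell)\big(2\sqrt{1-|y|^2}-2+\tau\big)\,dy=(1+o(1))\,m\mathcal L .
\end{align*}
Together with \eqref{eq:LQ} and \eqref{eq:dual}, this gives $2(1+C\eps)\gamma^{-p}s\ge\frac14pmH_d\Phi_d(\tau)$ for small $s$, as claimed.
\end{proof}

The next two lemmas serve the construction in Theorem~\ref{thm:sharp}. They are versions, with exact constants, of the deformation and asymmetry lemmas in~\cite[Section 2]{ZZ}.

\begin{lemma}\label{lem:rayleigh}
Let $D=B_1(c)$ and $\nu=(x-c)/|x-c|$. Let $\psi\in C_c^\infty(\R^d)$ be supported in a ball of radius $\rho$ that meets $\partial D$, and assume $\|\nabla\psi\|_\infty\le\rho$. If $\rho$ is small in terms of $d$ and $p$, then $E=(\mathrm{id}-\psi\nu)(D)$ is a smooth domain, and
\[
 \Big(\frac{|E|}{\om}\Big)^{p/d}\lambda_1(E)\le\lam+\frac{p\gamma^p}2\int_D\big(|\nabla\psi|^2+(p-2)(\partial_\nu\psi)^2\big)\dd+C\rho\int_{\R^d}|\nabla\psi|^2\dd .
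\]
\end{lemma}
\begin{proof}
The map is a diffeomorphism. Write $r=|x-c|$, and let $\nabla_T$ be the part of the gradient orthogonal to $\nu$. The Jacobian is $\mathcal J=(1-\partial_\nu\psi)(1-\psi/r)^{d-1}$. The test function $u$ on $E$ defined by $u(x-\psi\nu)=U(r)$ satisfies
\[
 \int_E|\nabla u|^p=\int_D\frac{|U'|^p}{(1-\partial_\nu\psi)^p}\Big(1+\frac{|\nabla_T\psi|^2}{(1-\psi/r)^2}\Big)^{p/2}\mathcal J,\qquad
 \int_Eu^p=\int_DU^p\mathcal J,\qquad|E|=\int_D\mathcal J .
\]
Expanding these three integrals, we obtain
\[
 \Big(\frac{|E|}{\om}\Big)^{p/d}\frac{\int_E|\nabla u|^p}{\int_Eu^p}=\lam+\Lambda(\psi)+\frac p2\int_D|U'|^p\big(|\nabla_T\psi|^2+(p-1)(\partial_\nu\psi)^2\big)\dd+O(\mathcal R),
\]
where $\Lambda$ is linear and $\mathcal R=\int(\psi^2+|\psi||\nabla\psi|+|\nabla\psi|^3)\dd+\|\psi\|_{W^{1,1}}^2$. By the Faber--Krahn inequality, the left side is at least $\lam$, also when $\psi$ is replaced by $\theta\psi$ with $|\theta|\le1$. Hence $\Lambda(\psi)=0$. Poincar\'e's inequality gives $\mathcal R\le C\rho\int|\nabla\psi|^2\dd$, and $|U'|^p=\gamma^p+O(\rho)$ on $D\cap\operatorname{supp}\psi$.
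\end{proof}

\begin{lemma}\label{lem:matching}
Let $D_1,D_2$ be the unit balls centered at $\mp(1-\tau/2)e_1$. If $|\Omega_\tau\sym(D_1\cup D_2)|=o(\tau)$ as $\tau\to0$, then $\A(\Omega_\tau)=(\omega_{d-1}/\om+o(1))\tau$.
\end{lemma}
\begin{proof}
Since $|D_1\cap D_2|=o(\tau)$, the balls admissible for $\A(\Omega_\tau)$ have radius $1+o(\tau)$. Slicing parallel to $h$ shows that
\begin{equation}\label{eq:translate}
 (2\omega_{d-1}-C|h|)|h|\le|B\sym(B+h)|\le2\omega_{d-1}|h| .
\end{equation}
Two admissible balls tangent at the origin, with centers on the $z$-axis, give the upper bound.

Let $D_1',D_2'$ be an admissible pair that is optimal up to $o(\tau)$. By the upper bound, after relabeling, the center of $D_i'$ differs from that of $D_i$ by a vector $h_i\to0$. Disjointness forces $|h_1|+|h_2|\ge\tau-o(\tau)$. Fix a small $\alpha>0$. For small $\tau$, the sets $D_1\cup D_1'$ and $D_2\cup D_2'$ do not meet outside $B_\alpha$. Also $|(D_i\sym D_i')\cap B_\alpha|\le C\alpha^{d-1}|h_i|+o(\tau)$. So \eqref{eq:translate} gives
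\[
 |\Omega_\tau\sym(D_1'\cup D_2')|\ge\sum_i|(D_i\sym D_i')\setminus B_\alpha|-o(\tau)\ge(2\omega_{d-1}-C\alpha^{d-1}-o(1))\tau .
\]
Divide by $|\Omega_\tau|$, and let $\tau\to0$ and then $\alpha\to0$.
\end{proof}

The last lemma says that functions in $H^1_0(\Omega)$ are small on the two spheres. It rests on the following observation. Across a neck of $\Omega$, the function $v_2-v_1$ has no tangential jump, whereas the two spheres curve away from each other.

\begin{lemma}\label{lem:trace}
Let $p=2$, and apply Lemma~\ref{lem:split} with $\eps=1/2$. After $s_0$ is decreased,
\[
 \int_{\partial D_i}|\zeta|\,d\mathcal H^{d-1}\le Cs^{1/4}\|\nabla\zeta\|_2\qquad\text{for all }\zeta\in H^1_0(\Omega),\ i=1,2 .
\]
\end{lemma}
\begin{proof}
Now $\eta$ is a dimensional constant. We may assume $i=1$ and $\zeta\ge0$. Put $\Sigma=\partial D_1$, and choose coordinates with $c_1=-e_1$ and $c_2=Re_1$, where $R\ge1-\tau$.

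For small $s$, the set $\Sigma\setminus B_{\eta/8}$ is at distance at least $1/C$ from $D_2$. It therefore has an outer radial collar $O$, of fixed thickness, which misses $D_1\cup D_2$. By \eqref{eq:vol}, $|O\cap\Omega|\le C\sqrt s$. Radial integration, the Cauchy--Schwarz inequality and Poincar\'e's inequality on $\Omega$ give
\[
 \int_{\Sigma\setminus B_{\eta/8}}\zeta\le C\int_{O\cap\Omega}(\zeta+|\nabla\zeta|)\dd\le Cs^{1/4}\|\nabla\zeta\|_2 .
\]

It remains to treat $\Sigma\cap B_{\eta/8}$. Let $V=v_2-v_1+|x-c_2|$ and $X=\nu_1+\nu_2$. On $B_{\eta/2}$, the field $X$ is a smooth gradient and $|X|\le C|y|$. The difference $\nabla V-\one_{E_1}X$ equals $-(\nabla v_1+\nu_1)$ on $E_1$, equals $\nabla v_2+\nu_2$ on $E_2$, and equals $\nu_2$ elsewhere. By \eqref{eq:vol}, \eqref{eq:localvol} and \eqref{eq:energy}, for $\rho\le\eta/4$,
\begin{equation}\label{eq:curlerror}
 \|\nabla V-\one_{D_1}X\|_{L^2(\Omega\cap B_{2\rho})}\le C\rho\,\epsilon_\rho,\qquad\epsilon_\rho:=\sqrt s/\rho+(s\rho^{d-1})^{1/4}.
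\end{equation}
If $\varphi\in H^1_0(\Omega)$ is supported in $B_{2\rho}$, then $\int(\partial_{y_j}V\,\partial_z\varphi-\partial_zV\,\partial_{y_j}\varphi)\dd=0$. On the other hand, the divergence theorem gives
\[
 \int_{D_1}(X_{y_j}\partial_z\varphi-X_z\partial_{y_j}\varphi)\dd=\int_\Sigma(\nu_{2,y_j}\nu_{1,z}-\nu_{2,z}\nu_{1,y_j})\,\varphi=\int_\Sigma\frac{1+R}{|x-c_2|}\,y_j\varphi .
\]
The factor $(1+R)/|x-c_2|$ is bounded below on $\Sigma\cap B_{2\rho}$, uniformly in $R$. Take $\varphi=\zeta\chi(x/\rho)y_j/\rho^2$, where $0\le\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$, and sum over $j$. Since $\nabla\varphi=0$ almost everywhere outside $\Omega$, \eqref{eq:curlerror} gives
\begin{equation}\label{eq:Irho}
 I_\rho:=\int_{\Sigma\cap B_\rho}\frac{|y|^2}{\rho^2}\,\zeta\le C\epsilon_\rho\big(\|\nabla\zeta\|_2+\rho^{-1}\|\zeta\|_{L^2(B_{2\rho})}\big).
\end{equation}
Comparing $\zeta$ with its mean on $B_{2\rho}$ by the scaled Poincar\'e and trace inequalities, we also have
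\begin{equation}\label{eq:poincare}
 \rho^{-1}\|\zeta\|_{L^2(B_{2\rho})}+\rho^{-d/2}\int_{\Sigma\cap B_\rho}\zeta\le C\|\nabla\zeta\|_2+C\rho^{-d/2}I_\rho .
\end{equation}

Let $\rho_0=C_0s^{1/(d+2)}$, with $C_0$ a large dimensional constant. For $\rho\ge\rho_0$, the quantity
\[
 \rho^{-d/2}\epsilon_\rho=(s\rho^{-d-2})^{1/2}+(s\rho^{-d-1})^{1/4}
\]
is small. So $I_\rho$ can be absorbed when \eqref{eq:poincare} is inserted in \eqref{eq:Irho}. We get $I_\rho\le C\epsilon_\rho\|\nabla\zeta\|_2$ for $\rho_0\le\rho\le\eta/4$, and then $\int_{\Sigma\cap B_{\rho_0}}\zeta\le C\rho_0^{d/2}\|\nabla\zeta\|_2$ by \eqref{eq:poincare}. On $\Sigma\cap B_\rho\setminus B_{\rho/2}$ we have $|y|\ge\rho/C$. Summing over $\rho=2^j\rho_0\le\eta/4$ yields
\[
 \int_{\Sigma\cap B_{\eta/8}}\zeta\le C\big(\rho_0^{d/2}+\sqrt s/\rho_0+s^{1/4}\big)\|\nabla\zeta\|_2\le C\big(s^{\frac d{2(d+2)}}+s^{1/4}\big)\|\nabla\zeta\|_2 .
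\]
Since $d\ge2$, the first exponent is at least $1/4$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
By scaling, let $|\Omega|=2\om$. Then $\HKS(\Omega)=(2\om)^{p/d}s_\Omega$, where $s_\Omega=\lambda_2(\Omega)-\lam$. Write $a=\A(\Omega)$. Fix a small $\eps$, and take $s_0$ from Proposition~\ref{prop:contact}. If $s_\Omega\ge s_0$, both assertions hold once $a_0$ and $c_{d,p}$ are small. So let $s_\Omega<s\le s_0$ and apply Lemma~\ref{lem:split}.

A translation of length $\tau$ makes $D_2$ disjoint from $D_1$. By \eqref{eq:vol} and \eqref{eq:translate},
\begin{equation}\label{eq:Afinal}
 a\le\frac{\omega_{d-1}}{\om}\,\tau+C\sqrt s .
\end{equation}
If $\sqrt s\ge\eps a$, then $s\ge\eps^2a^2\ge(2\om)^{-p/d}\kappa_{d,p}\Phi_d(a)$ for small $a$, because $\Phi_d(a)=o(a^2)$. Otherwise, \eqref{eq:Afinal} gives $\tau\ge(1-C\eps)(\om/\omega_{d-1})a$. The function $\Phi_d$ is increasing, and $\Phi_d(ba)/\Phi_d(a)\to b^{(d+2)/2}$ as $a\to0$ for each $b>0$. For small $a$, Proposition~\ref{prop:contact} thus yields
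\[
 s\ge(1-C\eps)\,K\,(\om/\omega_{d-1})^{(d+2)/2}\,\Phi_d(a).
\]
Let $s\downarrow s_\Omega$ and use \eqref{eq:kappaK}. After $\eps$ is renamed, this is \eqref{eq:main}.

For the global bound, fix one value of $\eps$. The right side of \eqref{eq:Afinal} tends to zero with $s$, uniformly in $\Omega$. Hence $s_\Omega$ is bounded below by a positive constant when $a\ge a_0$. Since $\Phi_d$ is bounded on $[0,2]$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
\begin{proof}
Fix a small $\eps>0$. Let $D_1,D_2$ be as in Lemma~\ref{lem:matching}, and put $\ell=\sqrt\tau$. We construct $0\le\psi\in C_c^\infty(\R^d)$ such that, as $\tau\to0$, its support shrinks to the origin, $\|\psi\|_\infty=O(\tau)$, $\|\nabla\psi\|_\infty\to0$, $\int_{\R^d}|\nabla\psi|^2\dd=O(\Phi_d(\tau))$, and
\begin{gather}
 \int_{D_1}\big(|\nabla_y\psi|^2+m^2(\partial_z\psi)^2\big)\dd\le(1+C\eps+o(1))\,\frac{mH_d}4\,\Phi_d(\tau),\label{eq:psienergy}\\
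 \psi\,\nu_{1,z}>\tfrac12(\tau-|y|^2)\quad\text{on }\partial D_1\cap\{z\ge0\}.\label{eq:psiobstacle}
\end{gather}
On the cap in \eqref{eq:psiobstacle} we have $|y|\le\ell$, $0\le z\le(\tau-|y|^2)/2$ and $\nu_{1,z}=1+O(\tau)$.

Suppose $d\ge3$. The function $\Psi_{q_*}$ is continuous, positive, even in $z$, and decays like $|x|^{2-d}$. Cutting off and mollifying $(1+\eps)\Psi_{q_*}$, we obtain from Lemma~\ref{lem:hertz} a function $0\le\Psi\in C_c^\infty(\R^d)$ with
\[
 \Psi(0,y)>1-|y|^2\quad(|y|\le1),\qquad\int_{\{z<0\}}|\nabla\Psi|^2\dd\le(1+C\eps)H_d .
\]
Take $\psi=\frac\tau2\Psi(z/(m\ell),y/\ell)$. In the rescaled variables, $D_1$ converges locally to $\{z<0\}$, which gives \eqref{eq:psienergy}. On the cap, $\psi=\frac\tau2(\Psi(0,y/\ell)+O(\ell))$, which gives \eqref{eq:psiobstacle}.

Suppose $d=2$. Choose a smooth nondecreasing $g$ with $g=0$ on $(-\infty,\eps]$, $g=1+\eps$ on $[1-\eps,\infty)$, and $\int(g')^2\le1+C\eps$. Take
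\[
 \psi=\frac\tau2\,g\Big(\frac{\log\varrho}{\log\ell}\Big),\qquad\varrho=\big(z^2/m^2+y^2\big)^{1/2}.
\]
On the cap, $\psi=(1+\eps)\tau/2$, so \eqref{eq:psiobstacle} holds. The gradient of $\psi$ is supported where $\ell^{1-\eps}\le\varrho\le\ell^\eps$. In the variables $(z/m,y)$, each circle of radius $\varrho$ in this range meets $D_1$ in an angle $\pi+o(1)$. The left side of \eqref{eq:psienergy} is therefore
\[
 (1+o(1))\frac{m\pi\tau^2}{4\log(1/\ell)}\int(g')^2 ,
\]
which proves \eqref{eq:psienergy}. In both cases, the other required properties follow directly from the formula for $\psi$.

Let $E=(\mathrm{id}-\psi\nu_1)(D_1)\subset D_1$. By \eqref{eq:psiobstacle} and $\psi\ge0$, the boundary of $E$ lies in $\{z<0\}$, and hence so does $\overline E$. Thus $\Omega=E\cup(-E)$ is smooth, bounded, and has two congruent components. Since $|D_1\setminus E|\le\int_{\partial D_1}\psi=o(\tau)$, Lemma~\ref{lem:matching} gives $\A(\Omega)=(\omega_{d-1}/\om+o(1))\tau$.

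The first eigenfunctions of $E$ and $-E$ span an odd loop in $M_\Omega$, so $\lambda_2(\Omega)\le\lambda_1(E)$. As $\nu_1\to e_1$ uniformly on the support of $\psi$, Lemma~\ref{lem:rayleigh}, \eqref{eq:psienergy} and \eqref{eq:H} give
\[
 \HKS(\Omega)\le(2\om)^{p/d}(1+C\eps+o(1))\,K\,\Phi_d(\tau).
\]
Now put $\tau=(\om/\omega_{d-1})a$, and let $\eps\to0$ sufficiently slowly as $a\to0$. By \eqref{eq:kappaK}, the resulting sets satisfy $\A(\Omega_a)/a\to1$ and $\limsup\HKS(\Omega_a)/\Phi_d(a)\le\kappa_{d,p}$. Theorem~\ref{thm:main} provides the opposite inequality.

The formula for the infimum follows. Its lower bound comes from Theorem~\ref{thm:main} and the monotonicity of $\Phi_d$. Its upper bound comes from the sets $\Omega_{ba}$, with $b>1$ close to $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spectrum}}
\begin{proof}
By scaling, let $|\Omega|=2\om$, so that $\lambda_2(\Theta)=\lam$. Take $s_0$ from Lemma~\ref{lem:trace}. If $\lambda_2(\Omega)-\lam\ge s_0$, then \eqref{eq:CY} bounds both $\lambda_k(\Omega)$ and $\lambda_k(\Theta)$ by $Ck^{2/d}\lambda_2(\Omega)$, and the assertion follows. Otherwise, let $\lambda_2(\Omega)-\lam<s\le s_0$, take the pieces of Lemma~\ref{lem:split}, and put $E=E_1\cup E_2$.

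The spectrum of $E$ is the union of those of $E_1$ and $E_2$. As in~\cite[Theorem 1.3]{dV}, we apply \eqref{eq:BLNP} to the first $k$ eigenvalues of each rescaled piece and obtain
\begin{equation}\label{eq:pieces}
 |\lambda_k(E)-\lambda_k(\Theta)|\le Ck^{2+4/d}\sqrt s .
\end{equation}
By \eqref{eq:CY} and \eqref{eq:Bucur}, $0\le\lambda_k(E)-\lambda_k(\Omega)\le Ck^{2+4/d}(T(\Omega)-T(E))$. It therefore suffices to prove
\begin{equation}\label{eq:torsion}
 T(\Omega)-T(E)\le C\sqrt s ,
\end{equation}
and then to let $s\downarrow\lambda_2(\Omega)-\lam$.

Since $w_{D_i}=(1-|x-c_i|^2)_+/(2d)$, every $\varphi\in H^1(\R^d)$ satisfies
\begin{equation}\label{eq:green}
 \int\nabla w_{D_i}\cdot\nabla\varphi\dd=\int_{D_i}\varphi\dd-\frac1d\int_{\partial D_i}\varphi .
\end{equation}
Put $t_i=\|\nabla(w_{E_i}-w_{D_i})\|_2$. By \eqref{eq:green} with $\varphi=w_{E_i}$,
\[
 t_i^2=T(B)-T(E_i)+2\int_{E_i\setminus D_i}w_{E_i}\dd+\frac2d\int_{\partial D_i}w_{E_i}.
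\]
Inequality \eqref{eq:KJ} gives $T(B)-T(E_i)\le Cs$, and \eqref{eq:vol} bounds the next term by $C\sqrt s$. Radial integration gives $\int_{\partial D_i}w_{E_i}\le\int_{E_i\setminus D_i}|\nabla w_{E_i}|\dd\le Cs^{1/4}t_i$. Hence $t_i\le Cs^{1/4}$; compare~\cite[Lemma 3.2]{BLNP}.

Finally, let $\zeta=w_\Omega-w_{E_1}-w_{E_2}\in H^1_0(\Omega)$, so that $0\le\zeta\le C$. The torsion equations give
\[
 \int\nabla w_{E_i}\cdot\nabla\zeta\dd=0,\qquad\|\nabla\zeta\|_2^2=\int\zeta\dd=T(\Omega)-T(E).
\]
From \eqref{eq:green} and Lemma~\ref{lem:trace} we obtain
\[
 \int_{D_i}\zeta\dd=\frac1d\int_{\partial D_i}\zeta+\int\nabla(w_{D_i}-w_{E_i})\cdot\nabla\zeta\dd\le Cs^{1/4}\|\nabla\zeta\|_2 .
\]
Since $|\Omega\setminus(D_1\cup D_2)|\le C\sqrt s$, it follows that $\|\nabla\zeta\|_2^2\le C\sqrt s+Cs^{1/4}\|\nabla\zeta\|_2$. This proves \eqref{eq:torsion}, and with \eqref{eq:pieces} the theorem.
\end{proof}

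\end{document}
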